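\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\KX}{K\langle X\rangle}

\title[Multilinear polynomials on $UT_n(K)$: a short proof]{A short proof of the Gargate--de Mello theorem on images of multilinear polynomials on upper triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{images of polynomials, multilinear polynomials, upper triangular matrices, Fagundes--de Mello conjecture.}
\subjclass{16S50, 16R10, 15A54}

\begin{document}

\begin{abstract}
Gargate and de Mello proved that, over an infinite field $K$, a multilinear polynomial of commutator-degree $r$ maps the algebra $UT_n(K)$ of upper triangular matrices onto the $r$-th power of its Jacobson radical. We give a one-page proof which never looks at the coefficients of the polynomial. It rests on a single observation: matrix units on which the polynomial does not vanish must involve at least $r+1$ indices. As a supplement, we show that the theorem holds over every field with at least $n$ elements.
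\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. According to the Lvov--Kaplansky conjecture, the values of a multilinear polynomial on the matrix algebra $M_n(K)$ should form a vector space. An account of this problem and of its variants is given in \cite{Survey}.

One of these variants concerns the algebra $UT_n(K)$ of upper triangular matrices, whose Jacobson radical we denote by $J$. Fagundes and de Mello \cite{FagundesdeMello} treated polynomials of degree at most four and were led to the following statement.

\begin{conjecture}\label{conj}
Over an infinite field $K$, every multilinear polynomial has a power of $J$ as its image on $UT_n(K)$.
\end{conjecture}

Gargate and de Mello \cite{GargatedeMello} proved the conjecture and identified the exponent as the \emph{commutator-degree} of the polynomial. Luo and Wang \cite{LuoWang} proved it for fields with more than $n(n-1)/2$ elements. Luo and Chen \cite{LuoChen} lowered this bound to $n(n-1)/3$, for a wider class of polynomials. Images on strictly upper triangular matrices had been found earlier by Fagundes \cite{Fagundes}, and graded versions are studied in \cite{FagundesKoshlukov, SilvaYasumura}.

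The proofs in \cite{GargatedeMello} and \cite{LuoChen} begin by translating the commutator-degree into conditions on the coefficients of the polynomial, or on commutative polynomials built from them. They then substitute matrices of prescribed shapes, expand the entries of the result, and extract from the expansion a triangular linear system with nonzero diagonal.

In this paper we give a proof in which the translation, the special matrices and the expansion all disappear. We keep the general plan of \cite{GargatedeMello}: one variable is left free, the others are fixed outside a hypersurface, and the resulting linear map is triangular. Our pivots are also those of \cite{GargatedeMello, LuoChen}, up to a reflection. The difference is that we impose no shape on the fixed matrices and compute no entry. Triangularity comes from counting the indices of matrix units. The pivots are nonzero because a single nonzero value on $UT_{r+1}(K)$ can be moved to each pivot position by renaming indices.

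The proof consists of Lemma \ref{units} and Theorem \ref{main}. As in \cite{GargatedeMello}, the classical description of the identities of $UT_n(K)$ serves as a dictionary between commutator-degree and identities. The last section is not needed for the main proof. There we reprove the case of that description which we use, and we extend the theorem to fields with at least $n$ elements.

\section{Preliminaries}

The field $K$ is infinite, of any characteristic, until Section \ref{final}. We write $\KX$ for the free unital associative algebra on $X=\{x_1,x_2,\dots\}$. A polynomial is \emph{multilinear} if it has the form
\[f(x_1,\dots,x_m)=\sum_{\sigma\in S_m}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)},\qquad \alpha_\sigma\in K,\]
with $m\geq1$. The set of its values on an algebra $A$ is denoted by $f(A)$, and $Id(A)$ is the set of polynomials which vanish identically on $A$.

We abbreviate $UT_n(K)$ to $UT_n$, with the convention $Id(UT_0)=\KX$. By \emph{matrix units} we mean the elements $E_{p,q}$, $1\leq p\leq q\leq n$, of the standard basis of $UT_n$. The ideal $J^r$ is spanned by those with $q-p\geq r$. Thus $J^0=UT_n$, $J^r=0$ for $r\geq n$, and $\dim J^r=\binom{n-r+1}{2}$ for $r<n$.

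Given indices $i_0<i_1<\dots<i_s$ in $\{1,\dots,n\}$, renaming $1,\dots,s+1$ as $i_0,\dots,i_s$ defines a (nonunital) embedding of $UT_{s+1}$ in $UT_n$. Such an embedding commutes with the evaluation of multilinear polynomials.

For $r\geq1$, let $I_r$ be the T-ideal generated by $[x_1,x_2]\cdots[x_{2r-1},x_{2r}]$, that is, the ideal generated by all products of $r$ commutators of elements of $\KX$. Put $I_0=\KX$. The following result goes back to Maltsev; see \cite[Chapter 5]{Drensky}. We use it only for multilinear polynomials, and that case is proved in Proposition \ref{dictionary}.

\begin{theorem}\label{maltsev}
If $K$ is infinite, then $Id(UT_r)=I_r$ for all $r\geq 0$.
\end{theorem}

\section{The Commutator-Degree and Matrix Units}

We recall the invariant introduced in \cite{GargatedeMello}.

\begin{definition}
A polynomial has \emph{commutator-degree} $r$ if it belongs to $I_r\setminus I_{r+1}$.
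\end{definition}

Every nonzero polynomial has a commutator-degree, since nonzero elements of $I_r$ have degree at least $2r$. By Theorem \ref{maltsev}, commutator-degree $r$ means being an identity of $UT_r$ but not of $UT_{r+1}$.

The next lemma is our only tool. It refines the familiar fact that a value on matrix units is a multiple of a matrix unit, which is used in \cite{FagundesdeMello, GargatedeMello}.

\begin{lemma}\label{units}
Let $f$ be a multilinear identity of $UT_r$, and let $e_1,\dots,e_m\in UT_n$ be matrix units with $f(e_1,\dots,e_m)\neq0$. Let $i_0<\dots<i_s$ be all the indices which occur in them. Then:
\begin{enumerate}
\item $f(e_1,\dots,e_m)$ is a multiple of $E_{i_0,i_s}$;
\item the nondiagonal units among $e_1,\dots,e_m$ are $E_{i_0,i_1},\dots,E_{i_{s-1},i_s}$;
\item $s\geq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero product of $e_1,\dots,e_m$, taken in some order, reads
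\[E_{k_0,k_1}E_{k_1,k_2}\cdots E_{k_{m-1},k_m},\qquad k_0\leq k_1\leq\dots\leq k_m.\]
The sequence $k_0,\dots,k_m$ runs through $i_0,\dots,i_s$ in increasing order, possibly with repetitions. This gives (1) and (2). All the $e_l$ lie in a copy of $UT_{s+1}$. If $s<r$, this algebra embeds in $UT_r$, and so $f$ vanishes on it. Hence (3) holds.
\end{proof}

\section{Images of multilinear polynomials on $UT_n(K)$}

We can now prove the theorem of Gargate and de Mello, and with it Conjecture \ref{conj}.

\begin{theorem}\label{main}
Let $K$ be an infinite field and let $f$ be a multilinear polynomial. If $f$ has commutator-degree $r$, then $f(UT_n)=J^r$. Conversely, if $f(UT_n)=J^r$ with $r<n$, then $f$ has commutator-degree $r$.
\end{theorem}

The restriction in the converse is unavoidable, since $J^r=0$ for all $r\geq n$.

\begin{proof}
The ideals $J^0,\dots,J^n$ are distinct, so the converse follows from the first assertion. Let then $f\in Id(UT_r)\setminus Id(UT_{r+1})$. By Lemma \ref{units} and multilinearity, $f(UT_n)\subseteq J^r$, which settles the case $r\geq n$. If $r=0$, then $\lambda=f(1,\dots,1)\neq0$ and $f(Y,1,\dots,1)=\lambda Y$ for all $Y\in UT_n$. So assume $1\leq r<n$.

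\smallskip
\emph{Step 1: the free variable.}
Take matrix units $b_1,\dots,b_m\in UT_{r+1}$ on which $f$ does not vanish. By Lemma \ref{units}, all the indices $1,\dots,r+1$ occur in them, and one of them is $E_{1,2}$. After renumbering the variables we have
\begin{equation}\label{seed}
f(E_{1,2},b_2,\dots,b_m)=cE_{1,r+1},\qquad c\neq0.
\end{equation}

\smallskip
\emph{Step 2: the other variables.}
For $1\leq i<j\leq n-r+1$ and $a=(a_2,\dots,a_m)\in (UT_n)^{m-1}$, let $p_{i,j}(a)$ be the $(i,j+r-1)$ entry of $f(E_{i,j},a)$. This is a polynomial in the entries of $a_2,\dots,a_m$. It takes the value $c$, as one sees by renaming the indices $1,2,\dots,r+1$ in \eqref{seed} as $i,j,j+1,\dots,j+r-1$. So the product of all the $p_{i,j}$ is a nonzero polynomial. Since $K$ is infinite, we can fix $a$ such that
\begin{equation}\label{good}
p_{i,j}(a)\neq0\qquad\text{whenever }1\leq i<j\leq n-r+1.
\end{equation}

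\smallskip
\emph{Step 3: echelon form.}
We claim that $f(E_{i,j},a)$ has only zeros below row $i$, and also in row $i$ to the left of column $j+r-1$. By multilinearity, it suffices to check this with matrix units in place of $a_2,\dots,a_m$. In the notation of Lemma \ref{units}, a nonzero value is then a multiple of $E_{i_0,i_s}$, and $i_0\leq i$. If $i_0=i$, then $i_1=j$ by (2), so that $i_s\geq j+s-1\geq j+r-1$ by (3). This proves the claim.

Read the entries of a matrix row by row from the bottom, each row from left to right. By the claim and \eqref{good}, the first nonzero entry of $f(E_{i,j},a)$ is in position $(i,j+r-1)$. These positions are distinct, so the $\binom{n-r+1}{2}$ matrices $f(E_{i,j},a)$ are linearly independent, and hence form a basis of $J^r$. Therefore the linear map $Y\mapsto f(Y,a)$ sends $UT_n$ onto $J^r$.
\end{proof}

\begin{example}\label{commutator}
For $f=[x_1,x_2]$ we have $r=1$, and \eqref{seed} is the relation $[E_{1,2},E_{2,2}]=E_{1,2}$. Here $p_{i,j}(a)=(a_2)_{j,j}-(a_2)_{i,i}$. The proof thus reduces to the well-known fact that $[UT_n,a_2]=J$ when the diagonal entries of $a_2$ are distinct.
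\end{example}

\section{Final Considerations}\label{final}

From now on $K$ is an arbitrary field. The hypothesis that $K$ is infinite was used only to quote Theorem \ref{maltsev} and to obtain \eqref{good}. We examine these two points in turn.

It is convenient to regard scalars as multilinear polynomials in no variables. Let $f(x_1,\dots,x_m)$ be multilinear, let $1\leq t\leq m$ and let $T\subseteq\{1,\dots,m\}\setminus\{t\}$. Consider the terms $\alpha\,ux_tw$ of $f$ in which the word $u$ consists exactly of the variables $x_l$, $l\in T$, in any order. We denote by $f_{T,t}$ the sum of the corresponding terms $\alpha w$. It is multilinear in the remaining variables. This construction is a one-step version of the coefficient sums of \cite{GargatedeMello}.

\begin{lemma}\label{tail}
If $r\geq1$ and $f\in Id(UT_r)$ is multilinear, then every $f_{T,t}$ lies in $Id(UT_{r-1})$.
\end{lemma}

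\begin{proof}
We may assume $r\geq2$. View $UT_{r-1}$ as the lower right corner of $UT_r$, and let $2\leq j\leq r$. Substitute $E_{1,1}$ for each $x_l$ with $l\in T$, $E_{1,j}$ for $x_t$, and a tuple $b$ of elements of the corner for the remaining variables. A monomial $ux_tw$ vanishes unless $u$ consists exactly of the variables indexed by $T$. So the value of $f$ is $E_{1,j}f_{T,t}(b)$, and it is zero. As $j$ is arbitrary, $f_{T,t}(b)=0$.
\end{proof}

This gives the multilinear case of Theorem \ref{maltsev}, by a telescoping argument of the kind used in Fox's free differential calculus \cite{Fox}.

\begin{proposition}\label{dictionary}
Over any field, a multilinear polynomial $f$ lies in $Id(UT_r)$ if and only if it lies in $I_r$.
\end{proposition}

\begin{proof}
The case $r=0$ is trivial, so let $r\geq1$. Commutators in $UT_r$ are strictly upper triangular, whence $I_r\subseteq Id(UT_r)$. For the converse we use induction on $r$. Write $x_S$ for the product of the $x_l$, $l\in S$, in increasing order of $l$. For $\sigma\in S_m$ and $A_k=\{\sigma(1),\dots,\sigma(k)\}$ we have
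\[x_{\sigma(1)}\cdots x_{\sigma(m)}-x_1\cdots x_m=\sum_{k=1}^m\bigl(x_{A_{k-1}}x_{\sigma(k)}-x_{A_k}\bigr)x_{\sigma(k+1)}\cdots x_{\sigma(m)}.\]
Multiplying by $\alpha_\sigma$ and summing over $\sigma$, we get
\[f=f(1,\dots,1)\,x_1\cdots x_m+\sum_{T,t}\bigl(x_Tx_t-x_{T\cup\{t\}}\bigr)f_{T,t}.\]
Suppose $f\in Id(UT_r)$. Then $f(1,\dots,1)=0$, and $f_{T,t}\in I_{r-1}$ by Lemma \ref{tail} and induction. Also $x_Tx_t-x_{T\cup\{t\}}\in I_1$, since $\KX/I_1$ is commutative. Thus $f\in I_1I_{r-1}$. Finally, the relation $[u,v]w=w[u,v]+[[u,v],w]$ shows that $I_1I_{r-1}\subseteq I_r$.
\end{proof}

We turn to condition \eqref{good}. The next result replaces the quadratic bounds of \cite{LuoWang, LuoChen} by a linear one. For $r=1$ it is contained in \cite{LuoChen}.

\begin{theorem}\label{finite}
Let $f$ be a multilinear polynomial of commutator-degree $r$ over a field $K$. If $r=0$ or $|K|>n-r$, then $f(UT_n)=J^r$. In particular, Theorem \ref{main} holds whenever $|K|\geq n$.
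\end{theorem}

\begin{proof}
We use induction on $r$. In view of Proposition \ref{dictionary} and the proof of Theorem \ref{main}, we may assume that $1\leq r<n$ and that \eqref{seed} holds, and it is enough to find $a$ satisfying \eqref{good}. The $(i,q)$ entry of a product $uE_{i,j}w$ of upper triangular matrices is $u_{i,i}w_{j,q}$. Writing $f_U=f_{U,1}$, we obtain
\begin{equation}\label{pivot}
p_{i,j}(a)=\sum_{U\subseteq\{2,\dots,m\}}\Bigl(\prod_{l\in U}(a_l)_{i,i}\Bigr)f_U(a)_{j,j+r-1}.
\end{equation}
If $f_U\in Id(UT_r)$, then $f_U(a)\in J^r$ and the corresponding term is zero. Since $p_{i,j}$ takes the value $c$, there is a set $T$ with $f_T\notin Id(UT_r)$. Take it maximal under inclusion.

By Lemma \ref{tail}, $f_T$ has commutator-degree $r-1$. Apply the induction hypothesis to $f_T$ and to the lower right corner $UT_{n-1}$ of $UT_n$. It provides matrices $a_l$, for $l\notin T\cup\{1\}$, such that
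\[f_T(a)_{j,j+r-1}\neq0\qquad\text{for }2\leq j\leq n-r+1.\]
(If $f_T$ is a scalar, then it is nonzero and $r=1$, so this holds automatically.)

For $l\in T$ we take $a_l$ diagonal, with zeros in the last $r$ rows. We choose the entries $z_l=(a_l)_{i,i}$ successively for $i=n-r,\dots,1$. At stage $i$, the numbers $f_U(a)_{j,j+r-1}$ with $j>i$ are already determined, because they depend only on rows $j,\dots,n$ of the matrices $a_l$. By \eqref{pivot}, each $p_{i,j}$ is then a polynomial in the $z_l$, of degree at most one in each. By the maximality of $T$, its coefficient of $\prod_{l\in T}z_l$ is $f_T(a)_{j,j+r-1}\neq0$. Hence the product of the $p_{i,j}$, for $i<j\leq n-r+1$, is a nonzero polynomial of degree at most $n-r<|K|$ in each $z_l$. Such a polynomial does not vanish at every point, and we choose the $z_l$ accordingly. Later stages do not change these $p_{i,j}$, so in the end \eqref{good} holds.
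\end{proof}

In Example \ref{commutator}, condition \eqref{good} requires $n$ distinct scalars, although the image of $[x_1,x_2]$ is $J$ over every field \cite{FagundesdeMello}. So smaller fields call for a different argument, and we leave open the remaining case of the question raised in \cite{FagundesdeMello}.

\begin{problem}
Does Theorem \ref{finite} hold without any restriction on $|K|$?
\end{problem}

\end{document}
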